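\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{The Maximum Turbo Stopping Set: Exact Distribution, Error Floor, and Second-Order Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosnes and Ytrehus proved that turbo decoding on the binary erasure channel (BEC) halts at the largest turbo stopping set inside the erasure pattern. We determine the distribution of the number of systematic bits in this set when the interleaver is uniform. At every length, it is the average of the solutions of a triangular linear system built from the two constituent codes separately. For arbitrary recursive constituent encoders we then find the block erasure probability below the threshold, up to an error $n^{-1/2}\log^{O(1)}n$, and its limit inside the critical window. If the threshold comes from a single non-degenerate critical point, one explicit formula gives the block erasure probability to the same accuracy on every BEC. This proves the refined scaling law of Amraoui, Montanari, Richardson, and Urbanke for turbo codes, with the conjectured error $O(n^{-1/3})$, and identifies the term of order $n^{-1/3}$. The waterfall analysis also covers standard low-density parity-check (LDPC) ensembles.
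\end{abstract}

\section{Introduction}

Iterative decoding on the BEC fails for combinatorial reasons. Di \emph{et al.} \cite{di} showed that an LDPC decoder halts at the largest erased stopping set, and they computed the exact average performance of regular ensembles from this fact. Rosnes and Ytrehus \cite[Th.~1]{ry} proved the corresponding characterization for turbo codes. They also enumerated turbo stopping sets under the uniform interleaver. Since stopping sets overlap, the enumerator yields only a union bound on the probability of failure.

For LDPC ensembles of length $n$, Amraoui \emph{et al.} \cite{amru} proved that the waterfall is Gaussian on the scale $n^{-1/2}$. They conjectured that shifting the threshold by $\beta n^{-2/3}$ reduces the error to $O(n^{-1/3})$. Formulas for the parameters appear in \cite{amu,nks}. Dembo and Montanari \cite{dm} proved the shifted law for left-regular Poisson ensembles with error $O(n^{-\eta})$, $\eta<5/26$, and left the form of the next term as an open problem \cite[Remark~2.4]{dm}. Andriyanova \cite{an08,an09} carried the scaling approach over to turbo-like ensembles, derived the scaling parameter, and found good agreement with simulations. We know of no earlier proof of the shifted law for turbo codes. As for the error floor, Richardson and Urbanke \cite{ru,mct} obtained the limiting Poisson law of the low-weight turbo codewords and the floor that these codewords cause. Montanari \cite{mon} showed that the iterative and maximum-likelihood (ML) floors of LDPC ensembles agree asymptotically.

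In this work we strengthen the characterization in \cite{ry} to a description of the distribution of the residual set. Let $n$ be the interleaver length, $\eps$ the erasure probability, $\eps^*$ the threshold, and $\Phi$ the standard normal distribution function. Suppose that there is a single non-degenerate critical point. Our main result, Theorem~\ref{th:main}, states that turbo decoding succeeds with probability
\begin{equation}\label{eq:main}
\sqrt{(1-\kappa(\eps))_+}\;
\Phi\!\left(\frac{\sqrt n\,(\eps^*-\Omega\theta n^{-2/3}-\eps)}{\sqrt{\alpha^2-\Gamma\theta^2n^{-1/3}}}\right)
+O\!\left(\frac{\log^C n}{\sqrt n}\right)
\end{equation}
uniformly in $\eps$. Here $\kappa$ is the stability parameter, $\alpha$ and $\theta$ are explicit constants of the encoders, and $\Omega$ and $\Gamma$ are universal.

Several ideas are borrowed. Decoding one bit at a time goes back to Luby \emph{et al.} \cite{lmss}, and exponential clocks were used for cores by Janson and Luczak \cite{jl}. Ball \cite{ball} derived a triangular system for the final size of an epidemic from a Wald identity. Brownian motion with parabolic drift \cite{gro} enters as in \cite{amru,dm}. Variance corrections like the one in (\ref{eq:main}) are known for the maximum of a process with a curved mean \cite{ds,dan}.

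Section~\ref{s:pre} fixes the setting, and Section~\ref{s:exact} gives the exact distribution. Section~\ref{s:chain} analyzes a single convolutional code. The error floor is treated in Section~\ref{s:floor} and the waterfall in Section~\ref{s:water}. Section~\ref{s:con} lists what remains open.

\section{Preliminaries}\label{s:pre}

\subsection{The Ensemble}

The two constituent encoders, indexed by $x=a,b$, are binary, linear, time-invariant, and systematic. A trellis section may carry any fixed numbers of input and parity bits, so periodic puncturing is covered by merging sections. We assume the following.
\begin{itemize}
\item[(E1)] For some $\nu$, every path whose input and parity bits vanish on $\nu$ consecutive sections ends these sections in the zero state. Minimal encoders have this property.
\item[(E2)] The encoders are recursive: no path from the zero state to the zero state has input weight $1$.
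\end{itemize}
As in \cite{ry}, both trellises are terminated. Thus $C_x$ consists of the paths with $n$ input bits that begin and end in the zero state. The interleaver $\pi$ is uniform, and each code bit is erased independently with probability $\eps$.

It is convenient to generate the systematic erasures in two parts. Let $\mathcal E_a$ and $\mathcal E_b$ contain each input position independently with probability $\sqrt\eps$, and erase $\mathcal E_a\cap\pi^{-1}(\mathcal E_b)$. This is the same channel. Let $D_x\subseteq\{0,1\}^n$ consist of the input parts of those words of $C_x$ whose input support lies in $\mathcal E_x$ and whose parity support is erased. Then $D_a$, $D_b$, and $\pi$ are independent.

Write $\chi(D)$ for the support of a code $D$. A \emph{support set} of $D$ is the support of a subcode. We call $T$ a \emph{stopping set} if $T$ is a support set of $D_a$ and $\pi(T)$ is a support set of $D_b$. The non-empty stopping sets are exactly the systematic parts of the erased turbo stopping sets of \cite{ry}. Let $S$ be the size of the union of all stopping sets. By \cite[Th.~1]{ry}, turbo decoding leaves exactly $S$ systematic bits undetermined.

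\subsection{Conventions and Tools}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. The symbol $\tO(y)$ means $O(y\log^Cn)$ for a constant $C$. For random quantities such a bound is meant w.o.p., simultaneously for all values of the running indices. Our random variables have polynomially bounded moments, so the exceptional events do not affect expectations. The letters $c$ and $C$ denote positive constants.

We use three standard results.
\begin{itemize}
\item[(T1)] Suppose a martingale has $O(n)$ steps, each bounded by $\Lambda\geq1$. Then w.o.p.\ its increment over every interval is at most $(\Lambda+\sqrt V)\log^2n$ in absolute value, where $V$ is the predictable variation over that interval. This is Freedman's inequality \cite{fre} with a union bound. It also holds for compensated jump processes of rate $O(n)$ on a bounded time interval.
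\item[(T2)] Suppose a martingale starts at $0$ and has at most $n$ uniformly bounded steps, whose conditional variances are deterministic with sum $V\geq cn$. Then its final value is within Kolmogorov distance $O(n^{-1/2}\log n)$ of the normal law of mean $0$ and variance $V$ \cite[Th.~2]{bol}.
\item[(T3)] Suppose a sum of $O(n)$ random variables has variance at least $cn$, and the summands have third absolute moments $\tO(1)$ and a dependency graph of degree $\tO(1)$. Then the sum is within Kolmogorov distance $\tO(n^{-1/2})$ of the normal law with the same mean and variance \cite[Th.~2.7]{cs}.
\end{itemize}

\section{The Exact Distribution}\label{s:exact}

In this section $D_a$ and $D_b$ are arbitrary fixed linear codes of length $n$.

\begin{definition}
The \emph{support chain} of $D_x$ is the following random sequence of subcodes. Start from $D_x$. While the current code is non-zero, select a uniform position in its support and keep the words that vanish there. Let $A_x$ be the set of support sizes that occur, including $0$.
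\end{definition}

\begin{construction}\label{con}
We reveal $\pi$ one pair at a time. At \emph{level} $m$, each side has $m$ unmatched positions, and its \emph{residual code} consists of the words of $D_x$ supported on them. We start at level $n$. If an unmatched position of side $a$ lies outside the support of its residual code, we reveal the partner of the first such position. Otherwise we do the same on side $b$. If neither side has such a position, we stop.
\end{construction}

By induction, no matched position belongs to a stopping set. When the construction stops, the unmatched positions form a stopping set. Hence it stops at level $S$. At each level, the unrevealed part of $\pi$ is uniform given the past.

A revealed partner is uniform among $m$ positions. If the residual support on its side has size $r$, then the partner hits this support with probability $r/m$, and it is then uniform in the support. Only a hit changes a residual code. We may therefore sample two independent support chains in advance, and use the next selected position of the appropriate chain at each hit. Given the chains, hits still occur with probability $r/m$. We use this coupling throughout.

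\begin{theorem}\label{th:exact}
Let $e_r=\mathbf 1\{r\in A_a\}+\mathbf 1\{r\in A_b\}-1$. Given the two chains, $S$ lies in $A_a\cap A_b$, and its conditional probabilities $P_s$ are the unique solution of
\begin{equation}\label{eq:tri}
\sum_{s\in A_a\cap A_b,\ s\geq t}P_s\prod_{r=s+1}^n\Big(1-\frac tr\Big)^{e_r}=1,\qquad t\in A_a\cap A_b .
\end{equation}
In particular, $\PP(S=s)=\E P_s$, where $P_s=0$ for $s\notin A_a\cap A_b$.
\end{theorem}

\begin{IEEEproof}
Both supports have size $S$ at the end, so $S\in A_a\cap A_b$. The system is triangular with non-zero diagonal, and the equation for $t=0$ is trivial.

Let $u>0$, and start from $\mathcal M(u)=1$. At a step from level $m$, divide $\mathcal M(u)$ by $1+u/m$. If a support of size $r$ is hit, also multiply by $1+u/r$. As long as both supports are non-empty this is a martingale, because $1+(r/m)(u/r)=1+u/m$. Freeze it when the construction stops or a support becomes empty. The final value satisfies $\E\mathcal M(u)=1$, which is an identity of rational functions of $u$.

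Evaluate this identity at $u=-t$, where $0<t\in A_a\cap A_b$. If $S=s>0$, then $\mathcal M(u)=\prod_{r>s}(1+u/r)^{e_r}$. This vanishes at $-t$ when $s<t$, and it equals the product in (\ref{eq:tri}) when $s\geq t$. If $S=0$, the side whose support became empty has contributed the factor $1+u/t$. If this factor also occurs in the denominator, then the level is below $t$, and the other side has contributed it too. Either way $\mathcal M(-t)=0$.
\end{IEEEproof}

\begin{example}
Let $D_a=D_b$ be spanned by $11000$ and $00110$. Then $A_a=A_b=\{4,2,0\}$. The equations for $t=4$ and $t=2$ are $5P_4=1$ and $\frac53P_4+\frac52P_2=1$. Thus $(P_4,P_2,P_0)=(3,4,8)/15$.
\end{example}

\section{Support Chains of Convolutional Codes}\label{s:chain}

\subsection{Local Statistics}

We omit the index $x$ when only one encoder is involved. Give the input positions independent uniform labels in $[0,1]$. Let $D(p)$ consist of the input parts of the codewords whose parity support is erased and whose input support has labels below $p$. We take $D_x=D(\sqrt\eps)$. As $p$ decreases from $\sqrt\eps$, the codes $D(p)$ run through the support chain.

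For $i\in\chi(D(p))$, let $J_i$ be the number of positions that leave the support when bit $i$ is forced to be zero. Put
\[
R_k(p)=\sum_{i\in\chi(D(p))}J_i^k\quad(k=0,1,2),\qquad R=R_0 .
\]

Fix $\bar\eps<1$ close to $1$, and fix $\bar p\in(\sqrt{\bar\eps},1)$. A \emph{cut} is a trellis depth preceded by $\nu$ sections that have no erased parity bit and no label below $\bar p$. The cuts divide the positions into \emph{blocks}. By (E1), each $D(p)$ with $p\leq\bar p$ is a direct sum of codes on the blocks. For $\eps\leq\bar\eps$, the length of the block containing a given position has an exponential tail. Hence all blocks have length at most $\log^2n$ w.o.p. For $\gamma>1$, let $G_\gamma(p)$ be the sum of $\gamma^j$ over the blocks that have $j\geq3$ labels below $p$.

\begin{lemma}\label{l:local}
There are real analytic functions $\rho=\rho_0,\rho_1,\rho_2$ of $(p,\eps)\in[0,1)^2$, a continuous function $\varsigma(p,p',\eps)$ that is analytic on $p=p'$, and a non-decreasing function $\lambda(\eps)$ with the following properties. The bounds are uniform for $p,p'\leq\bar p$ and $\eps\leq\bar\eps$.
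\begin{enumerate}
\item[(a)] $\E R_k(p)=n\rho_k+O(1)$, $\Cov(R(p),R(p'))=n\varsigma+O(1)$, and $\rho_1=p\,\partial_p\rho$. If $p,\eps>0$, then $\rho_1\geq\rho>0$, $\rho\rho_2>\rho_1^2$, and $\lambda>0$.
\item[(b)] $\hat R_k=R_k-n\rho_k$ satisfies $\hat R_k(p)=\tO(\sqrt n)$ and $\hat R_k(p)-\hat R_k(p')=\tO(1+\sqrt{n|p-p'|})$.
\item[(c)] $D(p)$ has $n\lambda p^2/2+\tO(\sqrt n)$ words of weight $2$, and $\rho=\lambda p^2+O(p^3)$. For each $\gamma$ and each sufficiently small fixed $p>0$, we have $G_\gamma(p)\leq C_\gamma np^3$ with probability $1-\tO(1/n)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $\psi_i$ be the contribution of position $i$ to $R_k$. Let $\psi_i^\ell$ be the same quantity for the subcode of paths confined to within $\ell$ sections of $i$. Then $\psi_i^\ell=O(\ell^2)$, and $\psi_i^\ell=\psi_i$ once this window contains the block of $i$. Thus $\E(\psi_i^{\ell+1}-\psi_i^\ell)$ is a polynomial in $(p,\eps)$ of degree $O(\ell)$ that is bounded by $Ce^{-c\ell}$. It is periodic in $i$, except within distance $O(\ell)$ of the ends.

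Summing over $i$ and $\ell$ gives $\E R_k=n\rho_k+O(1)$. By Bernstein's bound on the growth of polynomials off an interval, the series for $\rho_k$ converges in a complex neighborhood. So $\rho_k$ is analytic. The covariance is treated in the same way. Its terms are $O(e^{-c(\ell+\ell')})$, and they vanish unless the two windows overlap. Since $p\,\partial_p\E R=\E R_1$, we get $\rho_1=p\,\partial_p\rho$.

The state sequence that follows an input impulse is eventually periodic. Two impulses a multiple of the period apart therefore form a codeword. With positive probability, the code of a block is the even-weight code on two such positions, and then $J_i=2$. With positive probability it is the even-weight code on three of them, and then $J_i=1$. This gives $\rho>0$ and $\rho\rho_2>\rho_1^2$.

(b) W.o.p.\ we may replace every $\psi_i$ by $\psi_i^\ell$ with $\ell=\lceil\log^2n\rceil$. These variables are $\tO(1)$, and they fall into $\tO(1)$ classes of independent variables. Each changes between $p$ and $p'$ with probability $\tO(|p-p'|)$. Bernstein's inequality proves (b) on a grid of mesh $1/n$. It extends to all $p$, because each grid interval contains $\tO(1)$ labels.

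(c) The same arguments apply to the number $N_2$ of weight-$2$ words. Its mean is proportional to $p^2$. This defines $\lambda$, which is positive for $\eps>0$ by the above. Given the blocks, labels below $\bar p$ are uniform on $[0,\bar p]$. Hence the block of a given position has at least $j$ labels below $p$ with probability at most $(Cp)^j$. It follows that $\E G_\gamma(p)=O(np^3)$ for small $p$. After blocks longer than $\log^2n$ are discarded, $G_\gamma(p)$ is a locally dependent sum of variance $\tO(n)$, and Chebyshev's inequality applies. Finally, (E2) implies that blocks with $j\leq2$ contribute equally to $R$ and $2N_2$. So $|R-2N_2|\leq G_3(p)$.
\end{IEEEproof}

\subsection{Density Evolution}

The function $f_x(p)=\rho_x(p)/p$ is the extrinsic erasure probability of constituent decoder $x$. It is non-decreasing in $p$ and $\eps$. Define
\[
F_\eps(p)=\eps f_b(\eps f_a(p)),\qquad \kappa(\eps)=F_\eps'(0)=\eps^2\lambda_a(\eps)\lambda_b(\eps),
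\]
and let $\eps^*=\sup\{\eps:F_\eps(p)<p\text{ for }0<p<1\}$. This is the usual threshold \cite{mct}. It is positive because $f_x(p)=O(p)$. It is below $1$ because the weight-$2$ words force $f_x(p)\to1$ as $\eps\to1$, for each $p>0$. We take $\bar\eps>\eps^*$. Since $\kappa$ is strictly increasing, $\kappa(\eps)<1$ for $\eps<\eps^*$.

For $0<\sigma\leq1$, let $p_x(\sigma)=\max\{p\leq\sqrt\eps:\rho_x(p)\leq\sigma\}$ and $t_x(\sigma)=\log(\sqrt\eps/p_x(\sigma))$. Put
\begin{equation}\label{eq:w}
w(\sigma,\eps)=t_a(\sigma)+t_b(\sigma)+\log\sigma=\log\frac{\eps\sigma}{p_a(\sigma)p_b(\sigma)} .
\end{equation}
If $\sigma<1$ and some $p_x(\sigma)$ equals $\sqrt\eps$, then $w<0$, because $\rho_x(p)\leq p$. Otherwise put $p=p_a(\sigma)$ and $q=\eps f_a(p)$. Then
\[
w=\log q-\log p_b(\sigma),\qquad \log\frac{F_\eps(p)}p=\log\rho_b(q)-\log\rho_b(p_b(\sigma)).
\]
So $w$ has the sign of $F_\eps(p)-p$, and their zeros correspond, with the same multiplicities. There are finitely many zeros, by analyticity. Near a zero, $p_x$ is non-increasing in $\eps$, and so $\partial_\eps w\geq1/\eps$.

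\begin{definition}
The \emph{critical points} are the zeros of $w(\cdot,\eps^*)$ in $(0,1)$. The pair of encoders is \emph{regular} if $\kappa(\eps^*)<1$, there is exactly one critical point $\sigma^*$, and $\partial^2_\sigma w(\sigma^*,\eps^*)\neq0$.
\end{definition}

If $\kappa(\eps^*)<1$, then a critical point exists, by continuity.

\subsection{Fluctuations of the Chain}

From now on $\eps$ is bounded away from $0$, unless we say otherwise. We use the time $t=\log(\sqrt\eps/p)$ and write it in square brackets, as in $R[t]$ and $\rho[t]$. The blocks are regarded as known at time $0$. Each position of the support is selected at rate $1$, so $D[t]$ is a Markov chain. We have $d\rho[t]/dt=-\rho_1[t]$. Let $K[t]$ count the jumps up to time $t$, and let $\tau_s$ be the first time at which $R\leq s$. Define
\[
W_x(s)=\sum_{r\in A_x,\,r>s}\frac1r,\qquad \hat W_x(s)=n\big(W_x(s)-t_x(s/n)\big),
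\]
\[
Q[t]=\int_0^t\frac{dK[u]-R[u]\,du}{\rho[u]},\qquad Y[t]=Q[t]+\frac{\hat R[t]}{\rho_1[t]},\qquad
d_x(s)=\frac n{R_1[\tau_s]}-\frac1{\rho_1[t_x(s/n)]}.
\]

\begin{lemma}\label{l:prof}
Fix $\delta>0$.
\begin{enumerate}
\item[(a)] For $s\geq\delta n$, we have $\hat W_x(s)=\tO(\sqrt n)$ and $\tau_s=t_x(s/n)+\tO(n^{-1/2})$.
\item[(b)] Let $s/n$ and $s'/n$ lie in $[\delta,\rho[0]-\delta]$. Then $\hat W_x(s)=Y[\tau_s]+\tO(1)$ and $d_x(s)=\tO(n^{-1/2})$. Both $\hat W_x$ and $nd_x$ change by $\tO(1+\sqrt{|s-s'|})$ between $s$ and $s'$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The estimate of $\tau_s$ follows from Lemma~\ref{l:local}(b), since $t_x$ is Lipschitz on $[\delta,1]$ and $R$ has jumps $\tO(1)$. Next, $W_x(s)=\int_0^{\tau_s}dK[u]/R[u-]$. Hence $nW_x(s)-n\tau_s-Q[\tau_s]$ is the integral of $n/R[u-]-1/\rho[u]=\tO(n^{-1/2})$ against the martingale $dK-R\,du$. By (T1) it is $\tO(1)$. Also $Q=\tO(\sqrt n)$, which proves (a).

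In (b) we have $R[\tau_s]=s+\tO(1)$. Taylor's formula gives
\[
n\big(\tau_s-t_x(s/n)\big)=\hat R[\tau_s]/\rho_1[\tau_s]+\tO(1).
\]
Thus $\hat W_x(s)=Y[\tau_s]+\tO(1)$. Likewise, up to $\tO(1)$, the quantity $nd_x(s)$ is a linear combination of $\hat R[\tau_s]$ and $\hat R_1[\tau_s]$ with coefficients that are smooth in $\tau_s$. Lemma~\ref{l:local}(b) gives $n|\tau_s-\tau_{s'}|=\tO(1+|s-s'|)$. The increment bounds now follow from that lemma and from (T1) applied to $Q$.
\end{IEEEproof}

\begin{lemma}\label{l:clt}
For bounded times $t\leq t'$, we have $\E Y[t]=O(1)$ and
\begin{equation}\label{eq:covY}
\Cov(Y[t],Y[t'])=n\left(\frac{\varsigma[t,t']}{\rho_1[t]\rho_1[t']}-\int_0^t\frac{du}{\rho[u]}\right)+O(1).
\end{equation}
Let $s$ be as in Lemma~\ref{l:prof}(b), and let $t=t_x(s/n)$. Then $\hat W_x(s)=Y[t]+\tO(n^{1/4})$. Moreover, uniformly over functions $\psi$ with $|\psi'|,|\psi''|\leq C$,
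\[
\E\psi(\hat W_x(s)/\sqrt n)=\E\psi(Y[t]/\sqrt n)+\tO(n^{-1/2}).
\]
\end{lemma}

\begin{IEEEproof}
Let $I=\int_0^tdu/\rho[u]$. The martingale $Q$ has $\Var Q[t]=nI+O(1)$. Let $\mathcal L$ and $\mathcal P_u$ be the generator and the semigroup of $D[\cdot]$. The predictable covariation of $Q$ with the martingale $(\mathcal P_{t'-u}R)(D[u])$ has density $(\mathcal L\mathcal P_{t'-u}R)(D[u])/\rho[u]$. Since $\mathcal L$ commutes with $\mathcal P$ and $\mathcal LR=-R_1$, the mean of this density is $-\E R_1[t']/\rho[u]$. Therefore $\Cov(Q[t],R[t'])=-I\,\E R_1[t']$, and $\Cov(Q[t'],R[t])=\Cov(Q[t],R[t])=-I\,\E R_1[t]$. This proves (\ref{eq:covY}).

Choose $t_\pm=t\pm n^{-1/2}\log^Cn$ such that $\tau_s\in[t_-,t_+]$ w.o.p., and let $\tau$ be $\tau_s$ clipped to this interval. On the interval, $Y$ varies by $\tO(n^{1/4})$. This proves the second claim, and it gives
\[
\psi\Big(\frac{Y[\tau]}{\sqrt n}\Big)-\psi\Big(\frac{Y[t]}{\sqrt n}\Big)
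=\psi'\Big(\frac{Y[t_-]}{\sqrt n}\Big)\frac{Y[\tau]-Y[t]}{\sqrt n}+\tO(n^{-1/2}).
\]
The drift of $\hat R$ is $-\hat R_1$, so $Y$ is a martingale plus a drift of rate $\tO(\sqrt n)$. By optional stopping, the conditional mean of $Y[\tau]-Y[t]$ at time $t_-$ is $\tO(1)$. Taking expectations proves the last claim.
\end{IEEEproof}

\section{The Error Floor}\label{s:floor}

\subsection{A Martingale for the Decoder}

Fix a small $\delta>0$, and let $m_1=\lfloor\delta n\rfloor$. Let $r(m)$ be the size of the residual support of side $b$ at level $m$ of Construction~\ref{con}. Put
\[
U(m)=\sum_{m<l\leq n,\ l\notin A_a}\frac1l,\qquad W(m)=W_b(m)-U(m),\qquad X(m)=n\big(W_b(r(m))-U(m)\big).
\]
Writing $\hat W=\hat W_a+\hat W_b$, we have
\begin{equation}\label{eq:W}
nW(m)=nw(m/n,\eps)+\hat W(m)+O(1),\qquad m\geq m_1.
\end{equation}
Since $r(m)\leq m$, with equality at the end,
\begin{equation}\label{eq:bar}
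X(m)\geq nW(m)\text{ at every level that is reached},\qquad X(S)=nW(S).
\end{equation}
For small $\delta$, we have $\max A_b\leq(1-2\delta)n$ w.o.p. So the construction does not stop above level $(1-\delta)n$.

Side $a$ receives a partner only when its support has size $m$, and then it is certainly hit. Hence its support size at level $m$ is the largest element of $A_a$ that is at most $m$. Now condition on the chains. If $m\in A_a$, the step from level $m$ leaves $X$ unchanged. Otherwise it adds $n(\mathbf 1\{\text{hit}\}/r-1/m)$, where $r=r(m)$. This increment has mean $0$ and variance $n^2(m-r)/(rm^2)$.

Choose $\delta'>0$ with $t_b(2\delta')>\log(1/\delta)+2$. While $m\geq m_1$ and $r(m)\geq\delta'n$, the martingale $X$ has bounded steps, and so
\begin{equation}\label{eq:X}
X(m)=\tO(\sqrt n).
\end{equation}
Then $W_b(r(m))\leq\log(1/\delta)+1$, which forces $r(m)>2\delta'n$ by Lemma~\ref{l:prof}(a). Hence w.o.p.\ the condition $r(m)\geq\delta'n$ never fails, and (\ref{eq:X}) holds at all levels $m\geq m_1$ that are reached.

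\subsection{Small Stopping Sets}

Call a stopping set \emph{simple} if it meets every block, on both sides, in $0$ or $2$ positions.

\begin{lemma}\label{l:small}
For each $q\in(0,1)$ there are $\gamma>1$ and $\eta>0$ with the following property. Let $D_a$ and $D_b$ be codes of length $m$ without words of weight $1$, each a direct sum over blocks of length at most $\log^3m$. Let $i_x$ be the number of weight-$2$ words of $D_x$. Let $G$ be the sum of $\gamma^j$ over all blocks with $j\geq3$ support positions. Suppose that
\[
|\chi(D_b)|\leq qm,\qquad i_a+i_b\leq qm,\qquad G\leq\eta m .
\]
Then, for a uniform interleaver, all stopping sets are simple with probability $1-O(m^{-1/2})$, and
\[
\PP(S=0)=\sqrt{1-4i_ai_b/m^2}+O(m^{-1/2}).
\]
\end{lemma}

\begin{IEEEproof}
A position of a support set is \emph{heavy} if its block meets the set at least three times. Give a support set with $h$ heavy positions the weight $2^h$. Give a stopping set the product of its two weights. Put $z_0=(1-q)^{-1/2}$, $\gamma=1+2z_0$, and $q_1=(1+q)/2$.

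For $0\leq z\leq z_0$, the weighted generating function of pairs of support sets, counted by total size, is at most $(1+z^2)^{i_a+i_b}e^{Gz^3}$. If $\eta$ is small, this is at most $(1+z^2)^{q_1m}\leq(1+q_1z^2)^m$. The pairs with a heavy position contribute at most $Gz^3$ times this bound.

Two sets of size $s\leq qm$ are matched with probability $1/\binom ms$. Take $q_1z^2=s/(m-s)$, so that $z\leq z_0$. Then
\[
\frac{(1+q_1z^2)^m}{z^{2s}}=q_1^s\frac{m^m}{s^s(m-s)^{m-s}}\leq\sqrt{8s}\,q_1^s\binom ms .
\]
So the expected number of stopping sets of size $s$ is at most $\sqrt{8s}\,q_1^s$. Since $Gz^3=O(s^{3/2}m^{-1/2})$, the total weight $\mathcal W$ of the non-simple stopping sets has mean $O(m^{-1/2})$.

The blocks of the two sides define two perfect matchings on a simple stopping set $T$. Their union splits $T$ into $c(T)$ cycles, and each cycle is a stopping set. Let $\Sigma=\sum_T(-1)^{c(T)}$, summed over the simple stopping sets, including the empty one. We claim that
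\[
|\Sigma-\mathbf 1\{S=0\}|\leq\mathcal W .
\]
This is clear if there is no cycle. Otherwise, fix a cycle $T_0$. The map $T\mapsto T\triangle T_0$ cancels all terms for which $T\cup T_0$ is simple. For any other term, $T_1=T\cup T_0$ is a non-simple stopping set, $T$ contains $T_1\setminus T_0$, and $T_0$ contains a heavy position of $T_1$. Two consecutive positions of $T_0$ are both heavy, or both in $T$, or both outside $T$. Thus $T$ is determined by $T_1$ and by which heavy positions of $T_1$ it contains. The claim follows.

Let $b_{x,k}$ count the choices of $k$ weight-$2$ words of $D_x$ from distinct blocks. Then $0\leq i_x^k-k!\,b_{x,k}\leq k^2i_x^{k-1}\log^6m$. The union of a fixed and a uniform perfect matching on $2k$ points has a number of cycles that is a sum of independent Bernoulli variables with means $1/(2j-1)$, $j=1,\dots,k$. Its sign therefore has mean $-1/(2k-1)$. The terms with $k>\log^2m$ are negligible by the bound above, and $4i_ai_b\leq q^2m^2$. Hence
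\[
\E\Sigma=-\sum_{k\geq0}\frac{b_{a,k}b_{b,k}}{(2k-1)\binom m{2k}}
=-\sum_{k\geq0}\frac{\binom{2k}k}{2k-1}\Big(\frac{i_ai_b}{m^2}\Big)^k+O(m^{-1/2}).
\]
The last series, with its sign, is the binomial series of $\sqrt{1-4i_ai_b/m^2}$.
\end{IEEEproof}

\begin{lemma}\label{l:factor}
Let $0<\eps_0<\eps_1\leq\bar\eps$ and $\kappa(\eps_1)<1$. For every sufficiently small $\delta$, uniformly in $\eps\in[\eps_0,\eps_1]$,
\[
\PP(S=0)=\sqrt{1-\kappa(\eps)}\;\PP(S\leq\delta n)+\tO(n^{-1/2}).
\]
The probability that $S\leq\delta n$ and some stopping set is not simple is $\tO(n^{-1/2})$.
\end{lemma}

\begin{IEEEproof}
The event $S\leq\delta n$ means that level $m=m_1$ is reached. The residual codes are then $D_x(p'_x)$, where $p'_x$ is the label at which chain $x$ entered its current state. Lemma~\ref{l:prof}(a) and (\ref{eq:X}) give
\[
\rho_a(p'_a)=\delta+\tO(n^{-1/2}),\qquad p'_ap'_b=\eps\delta+\tO(n^{-1/2}).
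\]
By Lemma~\ref{l:local}(c), $4i_ai_b/m^2=\kappa+\tO(n^{-1/2})$. Both $p'_x$ are at most $C\sqrt\delta$. So, up to errors $O(\sqrt\delta)$, we have $|\chi(D_b(p_b'))|/m=\kappa$ and $(i_a+i_b)/m=(1+\kappa)/2$. Since $G_\gamma(p)$ is monotone in $p$, we also have $G=O(\sqrt\delta\,m)$ with probability $1-\tO(1/n)$. For small $\delta$, Lemma~\ref{l:small} applies to the unrevealed part of $\pi$, with $q=(3+\kappa(\eps_1))/4$.
\end{IEEEproof}

\begin{theorem}\label{th:floor}
Assume only (E1) and (E2). Uniformly on compact subsets of $[0,\eps^*)$, turbo decoding and ML decoding both recover the codeword with probability
\[
\sqrt{1-\kappa(\eps)}+\tO(n^{-1/2}).
\]
For fixed $\eps>\eps^*$, we have $S\geq cn$ w.o.p.
\end{theorem}

\begin{IEEEproof}
If $\eps_0$ is small and $0\leq\eps\leq\eps_0$, then Lemma~\ref{l:small} applies at level $n$ with $q=1/2$ and $i_x=n\lambda_x\eps/2+\tO(\sqrt n)$. On a compact subset of $[\eps_0,\eps^*)$, we have $w\leq-c$ for $\delta\leq\sigma\leq1-\delta$. Then (\ref{eq:W})--(\ref{eq:X}) give $S\leq\delta n$ w.o.p., and Lemma~\ref{l:factor} applies. A non-empty simple stopping set is the systematic support of an erased turbo codeword, so it defeats ML decoding too. Finally, if $\eps>\eps^*$, then $w(\sigma,\eps)>0$ for some $\sigma$. By (\ref{eq:W})--(\ref{eq:X}), level $\lfloor\sigma n\rfloor$ is w.o.p.\ not reached.
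\end{IEEEproof}

\section{The Waterfall}\label{s:water}

\subsection{Arbitrary Constituent Encoders}

We first compute the variance of $X$. For $m\geq m_1$ and $|y|\leq n^{2/3}$, let $r(m,y)$ be the largest $r\in A_b$ with $r\leq m$ and $W_b(r)\geq U(m)+y/n$. Then $r(m,y)\geq\delta'n$ w.o.p., and $r(m)=r(m,X(m))$. So the step from level $m$ has conditional variance $v_m(X(m))$, where
\[
v_m(y)=\mathbf 1\{m\notin A_a\}\,\frac{n^2(m-r(m,y))}{r(m,y)\,m^2}.
\]
Consecutive elements of $A_b$ differ by $\tO(1)$, and $nW_b$ changes by at least $1$ between them. Therefore
\begin{equation}\label{eq:lip}
v_m(y)-v_m(y')=\tO\big((1+|y-y'|)/n\big).
\end{equation}
Define
\begin{equation}\label{eq:v}
v(\sigma)=\sum_x\int_0^{t_x(\sigma)}\frac{du}{\rho_x[u]}+1-\frac1\sigma
=-\int_\sigma^1\frac{w'(u)}u\,du=\frac{w(\sigma)}\sigma-\int_\sigma^1\frac{w(u)}{u^2}\,du .
\end{equation}
The last expression shows that $v>0$ at every critical point.

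\begin{lemma}\label{l:var}
Suppose that $\eps-\eps^*=\tO(n^{-1/2})$, $s\geq m_1$, $w(s/n,\eps)=\tO(n^{-1/2})$, and $y=\tO(\sqrt n)$. Then $\sum_{m>s}v_m(y)=nv(s/n)+\tO(\sqrt n)$.
\end{lemma}

\begin{IEEEproof}
By definition, $W_b(r(m,y))=\max(W_b(m),U(m)+y/n)+O(1/n)$. Since $W(m)\leq\tO(n^{-1/2})$, this equals $U(m)+\tO(n^{-1/2})$. Lemma~\ref{l:prof}(a) gives $r(m,y)=n\rho_b[U(m)]+\tO(\sqrt n)$. Also $U(s)=t_b(s/n)+\tO(n^{-1/2})$.

The sum of $n^2/(m\,r(m,y))$ over $m>s$, $m\notin A_a$, is thus a Riemann sum. It equals $n\int_0^{t_b(s/n)}du/\rho_b[u]+\tO(\sqrt n)$. From this we must subtract the sum of $n^2/m^2$ over the same $m$. By Lemma~\ref{l:prof}(a) and summation by parts, that sum is $n(n/s-1)-n\int_0^{t_a(s/n)}du/\rho_a[u]+\tO(\sqrt n)$.
\end{IEEEproof}

For critical points $\sigma$ and $\sigma'$, with all functions evaluated at $\eps^*$, put
\begin{equation}\label{eq:cov}
\mathcal V(\sigma,\sigma')=\sum_x\frac{\varsigma_x(p_x(\sigma),p_x(\sigma'))}{\rho_{x,1}(p_x(\sigma))\,\rho_{x,1}(p_x(\sigma'))}+1-\frac1{\max(\sigma,\sigma')} .
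\end{equation}

\begin{theorem}\label{th:first}
Assume only (E1) and (E2). If $\kappa(\eps^*)=1$, then $\PP(S=0)\to\sqrt{(1-\kappa(\eps))_+}$ uniformly in $\eps$. Otherwise, let $(Z_i)$ be a centered Gaussian vector indexed by the critical points $\sigma_i$, with covariances $\mathcal V(\sigma_i,\sigma_j)$. For fixed $y$ and $\eps=\eps^*+y/\sqrt n$,
\[
\PP(S=0)\to\sqrt{1-\kappa(\eps^*)}\;\PP\big(Z_i>y\,\partial_\eps w(\sigma_i,\eps^*)\text{ for all }i\big).
\]
\end{theorem}

\begin{IEEEproof}
The first case follows from Theorem~\ref{th:floor}, since $\PP(S=0)$ is monotone in $\eps$ and the limit is continuous.

In the second case let $s_i=\lfloor n\sigma_i\rfloor$. Continue $X$ beyond the end of the construction by independent steps $\pm\sqrt{v_m(0)}$. By (\ref{eq:lip}), Lemma~\ref{l:var}, and the martingale central limit theorem \cite{hh}, the conditional law of $(X(s_i)/\sqrt n)_i$ given the chains tends to a centered Gaussian law with covariances $v(\max(\sigma_i,\sigma_j))$. As in the proof of Lemma~\ref{l:local}(b), each $Y_x[t]$ is w.o.p.\ a sum of bounded, locally dependent terms. Lemma~\ref{l:clt} and (T3), applied to linear combinations, then show that $((X(s_i)-\hat W(s_i))/\sqrt n)_i$ tends in law to $(Z_i)$. Indeed, (\ref{eq:covY}) and (\ref{eq:v}) add up to (\ref{eq:cov}). In particular, $\Var Z_i\geq v(\sigma_i)>0$.

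The zeros of $w$ have finite order. By (\ref{eq:W})--(\ref{eq:X}), a stop above level $m_1$ can therefore occur only within distance $n^{1-c}$ of some $s_i$. In this range $X$ and $\hat W$ vary by $o(\sqrt n)$. Moreover, $nw\leq\sqrt n\,y\,\partial_\eps w(\sigma_i,\eps^*)+o(\sqrt n)$ there, with equality at $s_i$. Now apply (\ref{eq:bar}) and Lemma~\ref{l:factor}.
\end{IEEEproof}

\subsection{Regular Pairs}

Let the pair be regular. Evaluate all functions at $\eps^*$, $\sigma^*$, and $p_x(\sigma^*)$, and define the positive constants
\begin{equation}\label{eq:par}
\omega=-\partial_\sigma^2w,\qquad
g=\sum_x\frac{\sigma^*\rho_{x,2}-\rho_{x,1}^2}{\sigma^*\rho_{x,1}^3},\qquad
\alpha=\frac{\sqrt{\mathcal V(\sigma^*,\sigma^*)}}{\partial_\eps w},\qquad
\theta=\frac{(g^2/\omega)^{1/3}}{\partial_\eps w}.
\end{equation}
Also put $v^*=v(\sigma^*)$. For a two-sided standard Brownian motion $B$, let $\mathsf M$ be the maximum of $B(t)-t^2/2$. It is attained at an almost surely unique point $\mathsf T$, and $\PP(|\mathsf T|>t)\leq Ce^{-ct^3}$ \cite{gro}. The universal constants are
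\[
\Omega=\E\mathsf M,\qquad \Gamma=\E|\mathsf T|-\Var\mathsf M .
\]

Assume for now that $|\eps-\eps^*|\leq n^{-1/2}\log^{C_0}n$. Let $m^*=\lfloor n\sigma^*\rfloor$, $L=\lceil n^{2/3}\log^{C_1}n\rceil$, and $m_0=m^*+L$, where $C_1$ is sufficiently large. Put
\[
z=\max\{nW(m):|m-m^*|\leq L\}.
\]
Then $z=\tO(\sqrt n)$. The next lemma shows that the chains affect the waterfall essentially through this one number.

\begin{lemma}\label{l:cond}
$\PP(S>\delta n\mid\text{chains})=\Phi(z/\sqrt{nv^*})+\tO(n^{-1/2})$.
\end{lemma}

\begin{IEEEproof}
Fix chains that satisfy the w.o.p.\ estimates above. Write $k=|m-m^*|$ and $\Delta(m)=z-nW(m)$. For $m_1\leq m\leq(1-\delta)n$, regularity, (\ref{eq:W}), and Lemma~\ref{l:prof} give
\begin{equation}\label{eq:gap}
0\leq\Delta(m)\leq C(k^2+L^2)/n,\qquad \Delta(m)\geq ck^2/n\ \text{ if }k\geq L .
\end{equation}
We have $m-r(m,y)\geq\delta'(y-nW(m))$. If $m\leq\max A_b$, we also have $m-r(m,y)=\tO(1+|y-nW(m)|)$. If $m>\max A_b$, then $k\geq cn$. If $m>(1-\delta)n$, then $m-r(m,y)\geq\delta n$. Hence there is a power $\Lambda$ of $\log n$, not depending on $C_1$, that bounds the factor implied in (\ref{eq:lip}) and satisfies
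\begin{equation}\label{eq:vb}
v_m(y)\leq\Lambda\Big(\frac{k^2+L^2}{n^2}+\frac{|y-z|}n\Big),\qquad
v_m(z)\geq\frac{ck^2}{n^2}\ \text{ if }m\geq m_0,\ m\notin A_a .
\end{equation}

\emph{A comparison martingale.} Put $\Lambda_1=\Lambda\log^3n$, and let $E(m)=\Lambda_1k^{3/2}/n$ for $m\geq m_0$. We say that $X$ \emph{exits} at the first level $m\geq m_0$ with $|X(m)-z|\geq E(m)$. By (\ref{eq:bar}) and (\ref{eq:gap}), the construction cannot stop at a level $m\geq m_0$ before $X$ exits.

Define $X'$ from level $n$ to level $m_0$, starting at $0$. Until the exit, its steps are those of $X$ multiplied by $\sqrt{v_m(z)/v_m(X(m))}$, and they are zero for $m\in A_a$. By (\ref{eq:lip}) and (\ref{eq:vb}), the multiplier is $1+o(1)$. After the exit, the steps are independent and equal to $\pm\sqrt{v_m(z)}$.

Thus $X'$ has deterministic conditional variances. Their sum is $nv^*+\tO(\sqrt n)$, by Lemma~\ref{l:var} and because $v'=w'/\sigma$ is $\tO(n^{-1/3})$ for $k\leq L$. By (T2),
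\begin{equation}\label{eq:BE}
\sup_y\big|\PP(X'(m_0)<y)-\Phi(y/\sqrt{nv^*})\big|=\tO(n^{-1/2}).
\end{equation}
Until the exit, the predictable variation of $X'-X$ is at most
\[
\sum_{m\notin A_a}\frac{(v_m(X(m))-v_m(z))^2}{v_m(z)}\leq C\Lambda^2\Lambda_1^2\sum_{k\leq n}\frac k{n^2}\leq C\Lambda^2\Lambda_1^2 .
\]
If $C_1$ is large, (T1) gives $|X'-X|\leq E(m_0)/4$ until the exit. So if there is no exit, then $|X'(m_0)-z|\leq2E(m_0)=\tO(1)$. By (\ref{eq:BE}), this has probability $\tO(n^{-1/2})$.

\emph{The exit decides the outcome.} Suppose that $X$ exits at level $m^*+k$, at distance $h\geq\Lambda_1k^{3/2}/n$ from $z$. The remaining variance of $X'$ is at most $2\Lambda k^3/n^2$. By (T1), $X'(m_0)$ lies w.o.p.\ on the side of $z$ on which $X$ exits. Until $X$ has moved by $h/2$ or has reached level $m^*-L$, it accumulates variance at most $4\Lambda(k^3/n^2+h)$. By (T1), it too stays on that side of $z$ at all levels $m\geq m^*-L$ that are subsequently reached.

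If $X$ exits below $z$, then by (\ref{eq:bar}) the construction cannot reach the level at which $nW=z$. So $S>\delta n$.

If $X$ exits above $z$, there is no stop at a level $m\geq m^*-L$. Suppose that there is a stop at a level $m^*-k'>m_1$ with $k'>L$. Since its last visit to $[z,\infty)$, the process $X$ has dropped by at least $ck'^2/n$. During that time $|X-z|=O(k'^2/n)$, by (\ref{eq:bar}) and (\ref{eq:gap}). So it has accumulated variance $O(\Lambda k'^2/n)$. As $k'^2/n\geq n^{1/3}$, this is excluded by (T1).

Thus the events $S>\delta n$ and $X'(m_0)<z$ differ with probability $\tO(n^{-1/2})$, and (\ref{eq:BE}) completes the proof.
\end{IEEEproof}

\begin{theorem}\label{th:main}
For a regular pair, with $\alpha$ and $\theta$ as in (\ref{eq:par}), the probability $\PP(S=0)$ is given by (\ref{eq:main}) as $n\to\infty$, uniformly in $0\leq\eps<1$.
\end{theorem}

\begin{IEEEproof}
We show that, for $|\eps-\eps^*|\leq n^{-1/2}\log^{C_0}n$,
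\begin{equation}\label{eq:water}
\PP(S>\delta n)=\Phi\!\left(\frac{\sqrt n\,(\eps-\eps^*+\Omega\theta n^{-2/3})}{\sqrt{\alpha^2-\Gamma\theta^2n^{-1/3}}}\right)+\tO(n^{-1/2}).
\end{equation}
Lemma~\ref{l:factor} then gives the theorem in this range. Above the range, the theorem follows by monotonicity. Below it, we have $w\leq-c(\eps^*-\eps)$ for $\delta\leq\sigma\leq1-\delta$ and $\eps\geq\eps_0$. If $C_0$ is large, (\ref{eq:W})--(\ref{eq:X}) give $S\leq\delta n$ w.o.p., and Lemma~\ref{l:factor} applies again. Theorem~\ref{th:floor} covers $\eps\leq\eps_0$. By Lemma~\ref{l:cond}, it remains to compute $\E\Phi(z/\sqrt{nv^*})$.

\emph{Step 1: A martingale minus a parabola.} For $0\leq j\leq2L$, let $\mathcal G_j$ be the history of both chains up to their times $\tau_{m_0-j}$. For $r\in A_x$, let $J(r)$ be the gap from $r$ to the next smaller element of $A_x$. Given the history at time $\tau_r$, its first two moments are $R_1[\tau_r]/r$ and $R_2[\tau_r]/r$. Hence
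\[
N_j=\sum_x\ \sum_{r\in A_x,\ m_0-j<r\leq m_0}\Big(\frac nr-\frac{nJ(r)}{R_1[\tau_r]}\Big)
\]
is a $(\mathcal G_j)$-martingale. Its steps are $\tO(1)$ on the $\mathcal G_0$-measurable event that all blocks are short.

A term from side $x$ has conditional variance $(\sigma^*\rho_{x,2}-\rho_{x,1}^2)/(\sigma^*\rho_{x,1})^2+\tO(n^{-1/3})$. By the increment bound for $\hat W_x$, the number of such terms is $j\sigma^*/\rho_{x,1}+\tO(n^{1/3})$. So the predictable variation is
\begin{equation}\label{eq:qv}
\langle N\rangle_j=gj+\tO(n^{1/3}).
\end{equation}

Each jump changes $R_1$ by $\tO(1)$. On side $x$, the sum of $nJ(r)/R_1[\tau_r]$ therefore equals
\[
\sum_{l=m_0-j+1}^{m_0}\frac n{R_1[\tau_l]}+\tO(1)
=n\,t_x\Big(\frac{m_0-j}n\Big)-n\,t_x\Big(\frac{m_0}n\Big)+j\,d_x(m_0)+\tO(1).
\]
Here we used Lemma~\ref{l:prof}(b) and $L^{3/2}/n=\tO(1)$. Consequently,
\[
\hat W(m_0-j)=\hat W(m_0)+N_j+j\big(d_a(m_0)+d_b(m_0)\big)+\tO(1).
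\]
Insert this into (\ref{eq:W}) and expand $w$ around $\sigma^*$. The coefficient of the linear term is $\tO(n^{-1/2})$, and the cubic term is $\tO(1)$. Completing the square gives
\begin{equation}\label{eq:parab}
nW(m_0-j)=H+N_j-\frac\omega{2n}(j-j_0)^2+\tO(1),
\end{equation}
where $H$ and $j_0=L+\tO(\sqrt n)$ are $\mathcal G_0$-measurable. In particular,
\begin{equation}\label{eq:center}
nW(m^*)=H+N_L+\tO(1).
\end{equation}

\emph{Step 2: The maximum.} Given $\mathcal G_0$, use the Skorokhod embedding \cite[App.~I]{hh} to write $N_j=B_0(\zeta_j)$. Here $B_0$ is a Brownian motion independent of $\mathcal G_0$, and each $\zeta_{j+1}-\zeta_j$ is the exit time from a random interval of length $\tO(1)$. The process $\zeta_j-\langle N\rangle_j$ is a martingale whose steps have exponential tails on the scale $\tO(1)$. So $\zeta_j=gj+\tO(n^{1/3})$ by (\ref{eq:qv}).

The parabola in (\ref{eq:parab}) has slope $\tO(n^{-1/3})$. Replacing $j$ by $\zeta_j/g$ in it therefore costs only $\tO(1)$. Between consecutive times $\zeta_j$, the motion $B_0$ varies by $\tO(1)$. Thus
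\[
z=H+\max_{0\leq t\leq\zeta_{2L}}\Big(B_0(t)-\frac{\omega(t-gj_0)^2}{2ng^2}\Big)+\tO(1).
\]
Put $\xi=(ng^2/\omega)^{1/3}$ and $\ell=gj_0/\xi^2$. Then $\ell$ is of order $\log^{C_1}n$. Let $B(u)=(B_0(gj_0+\xi^2u)-B_0(gj_0))/\xi$, and extend $B$ independently to $u<-\ell$. By the tail bound for $\mathsf T$, w.o.p.\ the maximum may be taken over the whole line. Hence
\[
z=H+\Xi+\tO(1),\qquad \Xi=\xi\big(\mathsf M-B(-\ell)\big).
\]
The derivative of $\mathsf M$ in the direction of a function $\varphi$ is $\varphi(\mathsf T)$. Gaussian integration by parts therefore gives $\Cov(\mathsf M,B(-\ell))=\E\min(\ell,(-\mathsf T)_+)$. By symmetry this is $\E|\mathsf T|/2$, up to a negligible error. So, given $\mathcal G_0$,
\begin{equation}\label{eq:Xi}
\E\,\Xi=\Omega\xi,\qquad \Var\Xi=gL-\Gamma\xi^2+\tO(\sqrt n),\qquad \E|\Xi|^3=\tO(n).
\end{equation}

\emph{Step 3: Averaging.} Let $V$ be of order $n$, and let $Z$ be any random variable with $\E|Z|^3=\tO(n)$. Compare $Z$ with a normal variable of the same mean and variance, using Taylor's formula to third order. This gives
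\[
\sup_h\left|\E\Phi\Big(\frac{h+Z}{\sqrt V}\Big)-\Phi\Big(\frac{h+\E Z}{\sqrt{V+\Var Z}}\Big)\right|=\tO(n^{-1/2}).
\]
Apply this conditionally on $\mathcal G_0$, first to $\Xi$ with $V=nv^*$, and then to $N_L$ with $V=V'=nv^*-\Gamma\xi^2$. By (\ref{eq:qv}), (\ref{eq:center}), and (\ref{eq:Xi}), the three quantities
\[
\E\Phi\Big(\frac z{\sqrt{nv^*}}\Big),\qquad
\E\Phi\Big(\frac{H+\Omega\xi}{\sqrt{V'+gL}}\Big),\qquad
\E\Phi\Big(\frac{nW(m^*)+\Omega\xi}{\sqrt{V'}}\Big)
\]
agree up to $\tO(n^{-1/2})$.

Now $nW(m^*)=n(\eps-\eps^*)\partial_\eps w+\hat W_a(m^*)+\hat W_b(m^*)+\tO(1)$. The two chains are independent, so Lemma~\ref{l:clt} lets us replace each $\hat W_x(m^*)$ by $Y_x=Y_x[t_x(m^*/n)]$. The last expectation becomes
\[
\PP\big(Z_0-Y_a-Y_b\leq n(\eps-\eps^*)\partial_\eps w+\Omega\xi\big),
\]
where $Z_0$ is an independent centered normal variable of variance $V'$. By (\ref{eq:covY}) and (\ref{eq:v}), the variable $Z_0-Y_a-Y_b$ has mean $O(1)$ and variance $n\mathcal V(\sigma^*,\sigma^*)-\Gamma\xi^2+\tO(\sqrt n)$. Write $Z_0$ as a sum of $n$ independent terms and apply (T3). Since $\xi=\theta n^{1/3}\partial_\eps w$, we obtain (\ref{eq:water}).
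\end{IEEEproof}

\subsection{Remarks}

Deleting the term $\Gamma\theta^2n^{-1/3}$ changes (\ref{eq:water}) by $O(n^{-1/3})$. What remains is the law conjectured in \cite{amru}, with $\beta=\Omega\theta$.

Formula (\ref{eq:water}) also holds for standard LDPC ensembles with bounded degrees, all at least $2$, and a single non-degenerate critical point. Let $n$ be the number of edges. Let $D_a$ be the direct sum of the even-weight codes of the check nodes, and let $D_b$ be the direct sum of the repetition codes of the erased variable nodes. Then $S$ counts the edges of the largest erased stopping set. The labels start from $p=1$ instead of $\sqrt\eps$, so that $w=\log(\sigma/(p_ap_b))$. The blocks are the nodes. They are independent and of bounded size, which gives the estimates in Lemma~\ref{l:local}(a) and (b). Besides these estimates and the shape of $w$, the proof of (\ref{eq:water}) used only that $\max A_b\leq(1-c)n$ and $g>0$. The first holds because $\eps<1$. The second holds whenever there are checks of degree at least $3$, since then both $J_i=1$ and $J_i=2$ occur. This answers the question of \cite[Remark~2.4]{dm} for standard ensembles. We have not treated the Poisson ensemble used there.

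Rosnes and Ytrehus observed numerically that, under the uniform interleaver, the smallest turbo stopping sets are nearly all supports of codewords. Theorem~\ref{th:floor} shows that the other stopping sets cost only $\tO(n^{-1/2})$ in block erasure probability, at every fixed $\eps<\eps^*$.

\subsection{Numerical Examples}

Let both encoders be the four-state encoder with parity generator $(1+D^2)/(1+D+D^2)$, whose code is that of \cite[Example~2]{ry}. The input $1+D^{3j}$ has parity weight $2j+2$. Hence $\lambda=2\eps^4/(1-\eps^2)$ and $\kappa=4\eps^{10}/(1-\eps^2)^2$.

To check regularity, note that $F_\eps$ is the second iterate of the increasing map $\eps f$. The two maps have the same fixed points, with the same multiplicities. Put $s=\eps/(1-\eps)$, $y=sp/(1-p)$, $K=(1+s)(s+y)$, and
\[
Z=K(1+2s+y)(1+y+y^2)+y\big(y^2+(1+s)y+s^3\big).
\]
The forward and backward decoders are Markov chains on the five subspaces of the state space. Their stationary laws give $1-\eps f(p)/p=\Pi(y)/((1+s)Z)^2$, where
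\begin{align*}
y\,\Pi(y)={}&\big((1+2s)y-s^3\big)Z^2+s(s+y)K^2\Big[(1+2s+y)^2\big(s(1+y)^2-y^3(2+y)\big)\\
&\qquad-(1+s)y^2\big((1+s+y)^2+s^2\big)\Big].
\end{align*}
The rounded coefficients of $1,y,\dots,y^8$ in $\Pi$ are as follows.
\[
\begin{array}{c|rrrrrrrrr}
s=7/4&2303&3645&272&-2693&-1098&1177&1048&263&21\\
s=9/5&2637&3612&-1098&-4590&-2131&1022&1101&280&22
\end{array}
\]
The first polynomial is positive for $y\geq0$, and the second is negative at $y=6/5$. So $7/11\leq\eps^*\leq9/14$. In this range only the coefficient of $y^2$ changes sign. By Descartes' rule, $\Pi$ has at most two positive roots, counted with multiplicity. At $\eps^*$ we have $\Pi(0)>0$, so $\kappa(\eps^*)<1$ and a positive root exists. That root is multiple, because $\Pi\geq0$. Hence the pair is regular. Numerically, $\eps^*\approx0.643$, and the floor $1-\sqrt{1-\kappa}$ rises to about $0.073$ at the threshold.

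As a check on (\ref{eq:par}), consider the $(3,6)$-regular LDPC ensemble. After converting from edges to code length, (\ref{eq:par}) gives $\alpha\approx0.560$ and $\theta\approx0.617$. The first value agrees with the closed form in \cite[Lemma~1]{amu}. The second is close to the shift parameter $0.616$ reported in \cite{amru}, as it should be, since $\Omega$ is close to $1$.

\section{Conclusion and Future Work}\label{s:con}

Under the uniform interleaver, the number of bits left by the turbo decoder depends on the constituent codes only through their support chains. This gives an exact distribution at every length, and the error floor and limiting waterfall for all recursive encoders. For regular pairs it gives the block erasure probability to within $\tO(n^{-1/2})$ on every BEC.

We have not determined the term of order $n^{-1/2}$, nor removed the logarithmic factor. For pairs that are not regular, Theorem~\ref{th:first} gives the limit without correction terms. Finally, all results are averages over the interleaver. It would be useful to know which of them persist for expurgated or structured interleavers.

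\end{document}
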